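\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def \G {\mathcal G}
\def \R {\mathbb R}
\def \P {\mathbb P}
\def \one {\mathbf 1}

\numberwithin{equation}{section}

\title[Strictly ergodic subshifts uncorrelated to the M\"obius function]
{A short construction of strictly ergodic, positive entropy subshifts uniformly uncorrelated to the M\"obius function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Downarowicz and Serafin \cite{DS1,DS2} proved that every bounded sequence $y$ whose averages vanish along all arithmetic progressions, such as the M\"obius function, is uniformly uncorrelated to some strictly ergodic subshift over $N$ symbols with entropy as close to $\log N$ as one wishes.

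This note gives a short, self-contained proof. One lemma, resting on Hoeffding's inequality, is iterated along the block lengths $L,L^4,L^{16},\dots$, and a single estimate yields both uniform uncorrelation and unique ergodicity. The proof needs only that $y$ has zero average, a condition which is also necessary.
\end{abstract}

\maketitle

\section{Preliminaries}

Throughout, $y=(y_n)_{n\ge1}$ is a bounded real sequence, normalized so that $|y_n|\le1$. It has \emph{zero average} if $\frac1n\sum_{i=1}^ny_i\to0$. It is \emph{aperiodic} if, more restrictively, $\frac1n\sum_{i=1}^ny_{it+l}\to0$ for all $t\ge1$ and $l\ge0$. The M\"obius function is aperiodic, by the prime number theorem in arithmetic progressions.

Fix $N\ge2$ and the alphabet $\Lambda=\{0,1,\dots,N-1\}$. The shift $T$ acts on sequences $x=(x_i)_{i\ge0}$ over $\Lambda$, and a \emph{subshift} is a nonempty closed set $\Sigma$ of such sequences with $T\Sigma\subset\Sigma$. Its topological entropy is denoted by $h(\Sigma)$. A subshift is \emph{strictly ergodic} if it is minimal and carries exactly one invariant probability measure.

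\begin{defn}
A subshift $\Sigma$ is \emph{uniformly uncorrelated} to $y$ if every continuous $f:\Sigma\to\R$ satisfies
\begin{equation}\label{unc}
\lim_n\ \sup_{x\in\Sigma}\ \Bigl|\frac1n\sum_{i=1}^nf(T^ix)\,y_i\Bigr|=0.
\end{equation}
\end{defn}

For a block $D$ over $\Lambda$, of length $|D|\ge1$, let $\one_D$ be the indicator of the cylinder $[D]$. Thus $\one_D(T^ix)=1$ exactly when $D$ occurs in $x$ starting at position $i$. These indicators span a dense subspace of $C(\Sigma)$, so it is enough to check \eqref{unc} for $f=\one_D$. Positions in finite blocks are numbered from $1$.

We use three standard tools.
\begin{enumerate}
\item[(H)] \emph{Hoeffding's inequality} \cite[Theorem 2]{H}. If $\mathsf X_1,\dots,\mathsf X_m$ are independent, have mean zero and satisfy $|\mathsf X_r|\le a$, then for every $\epsilon>0$,
$$
\P\{|\mathsf X_1+\dots+\mathsf X_m|>\epsilon ma\}\le2e^{-\epsilon^2m/2}.
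$$
\item[(V)] \emph{The variational principle} \cite[Theorem 8.6]{W}. The entropy $h(\Sigma)$ is the supremum of the entropies of the invariant probability measures on $\Sigma$.
\item[(N)] \emph{Nested subshifts.} If subshifts $\Sigma_k$ decrease to $\Sigma$, then $h(\Sigma)=\inf_kh(\Sigma_k)$. (By compactness, for each $n$ the subshifts $\Sigma$ and $\Sigma_k$ have the same blocks of length $n$ once $k$ is large. Hence $\Sigma$ has at least $\exp(n\inf_kh(\Sigma_k))$ such blocks.)
\end{enumerate}

\section{The main result}

Sarnak's conjecture \cite{S} predicts that no system of zero entropy correlates with the M\"obius function. The existence of positive entropy systems which do not correlate with it either is attributed in \cite{S} to Bourgain. Downarowicz and Serafin published examples in \cite{DS1}, and then refined them in \cite{DS2} to obtain the following.

\begin{thm}[Downarowicz and Serafin]\label{old}
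For every aperiodic $y$, every $N\ge2$ and every $\eta>0$, some strictly ergodic subshift over $N$ symbols has entropy larger than $\log N-\eta$ and is uniformly uncorrelated to $y$.
\end{thm}

We prove this under a weaker hypothesis, using no result of \cite{DS1} or \cite{DS2}.

\begin{thm}\label{main}
For every bounded $y$ with zero average, every $N\ge2$ and every $\eta>0$, some strictly ergodic subshift over $N$ symbols has entropy larger than $\log N-\eta$ and is uniformly uncorrelated to $y$.
\end{thm}

Taking $f=1$ in \eqref{unc} shows that the hypothesis cannot be weakened further.\footnote{A seminar abstract \cite{A} announcing the examples of \cite{DS1} speaks of sequences with zero average, without strict ergodicity or uniformity. The proofs in \cite{DS1,DS2} assume and use aperiodicity.}

The general scheme is due to Downarowicz and Serafin: concatenate blocks at random, keep the outcomes which pass a correlation test against all windows of an initial part of $y$, count them with Hoeffding's inequality, and at the end pass to a minimal subset. Their difficulty lies in the \emph{expected} correlation, which is the correlation of a window of $y$ with a periodic sequence. Aperiodicity makes it small, but at no prescribed rate. As a result, the number of blocks concatenated in one step has to grow very slowly. This calls for jump indices, comparison with a much earlier reference step, and a recursive bound on variances. Unique ergodicity is then obtained in \cite{DS2} by a second test, with its own parameters.

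All of this is avoided here by two changes. First, we displace the blocks by random amounts, so that the probability of seeing a given word is the same at nearly all positions. Second, we subtract this probability before testing. The expected correlation is then exactly zero, \emph{whatever the sequence $y$}. So the block lengths can grow fast and can be fixed in advance, and the same test, run against the constant sequence, gives unique ergodicity.

The devices used for this have classical precedents. Single spacer symbols break periodicity in Chacon's example \cite{C}, and random displacements which preserve the total length appear in Ornstein's rank one construction \cite{O}. Building strictly ergodic systems of positive entropy from blocks with nearly equal statistics goes back to Hahn and Katznelson \cite{HK} and Grillenberger \cite{G}.

\section{The proofs}

Let $L\ge5$ and let $\G\subset\Lambda^L$ be nonempty. A \emph{spaced concatenation} of $\G$ is a finite or infinite concatenation of blocks from $\G$ in which each gap between consecutive blocks is either left empty or filled with a single symbol $0$, called a \emph{spacer}. Let $\Sigma(\G)$ consist of all shifts of infinite spaced concatenations of $\G$. Shifts by at most $L$ already give the whole set, so it is compact, and hence a subshift. Counting the concatenations without spacers gives
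\begin{equation}\label{ent}
h(\Sigma(\G))\ge\tfrac1L\log\#\G.
\end{equation}

A \emph{random segment} is formed as follows. Draw $b_1,\dots,b_{L^2-1}\in\G$ and a \emph{displacement} $s\in\{1,\dots,L\}$, all uniformly and independently. In $b_1b_2\dots b_{L^2-1}$, put spacers into the first $s$ gaps and into the last $L-s$ gaps. The resulting block always has length $L^3$. Its position $i$ is called \emph{central} if $2L^2<i\le L^3-2L^2$.

\begin{fact}\label{flat}
For every block $D$ with $|D|\le L$, the probability that $D$ occurs in a random segment at position $i$ has the same value $c(D)$ for all central $i$.
\end{fact}

\begin{proof}
The blocks $b_{L+1},\dots,b_{L^2-L}$ have no spacers between them and fill the positions from $L^2+s+1$ to $L^3-L^2+s$. Given $s$, a central position $i$ is therefore the $t$-th position of some $b_r$, where $t\equiv i-s \pmod L$, and $b_{r+1}$ follows without a spacer. So the conditional probability in question equals the probability $p_t$ that $D$ occurs in $b_1b_2$ at position $t$. As $s$ runs over $1,\dots,L$, so does $t$. Hence $c(D)=\frac1L(p_1+\dots+p_L)$, whichever central $i$ was chosen.
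\end{proof}

The next lemma is the inductive step. It holds for any $y$ with $|y_n|\le1$.

\begin{lem}\label{step}
Let $L\ge5$ be so large that
\begin{equation}\label{large}
8L^{20}N^{L^{1/4}}e^{-\sqrt L/2}\le\tfrac12,
\end{equation}
and let $\G\subset\Lambda^L$ be nonempty. There is a family $\G'\subset\Lambda^{L^4}$ such that:
\begin{enumerate}
\item[(A)] $\Sigma(\G')\subset\Sigma(\G)$;
\item[(B)] $\#\G'\ge\frac12(\#\G)^{L^3-L}$;
\item[(C)] if $z$ is either $y$ or $(1,1,\dots)$, $x\in\Sigma(\G')$, $|D|\le L^{1/4}$ and $L^5\le n\le L^{20}$, then
$$
\Bigl|\frac1n\sum_{i=1}^n\bigl(\one_D(T^ix)-c(D)\bigr)z_i\Bigr|\le8L^{-1/4}.
$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ be the concatenation of $L$ independent random segments; it has length $L^4$. Let $I$ be the set of positions of $B$ which are central in their segments. It omits $4L^3$ positions. Put $\chi_D(B,i)=1$ if $D$ occurs in $B$ at position $i$, and $\chi_D(B,i)=0$ otherwise. Define $\G'$ as the set of those possible values of $B$ which pass the following test:
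\begin{enumerate}
\item[(T)] for both sequences $z$, all $D$ with $|D|\le L^{1/4}$ and all $0\le j<L^{20}$,
$$
\Bigl|\sum_{i\in I}\bigl(\chi_D(B,i)-c(D)\bigr)z_{j+i}\Bigr|\le L^{-1/4}L^4.
$$
\end{enumerate}

Each element of $\G'$ is a spaced concatenation of $\G$, beginning and ending with a block of $\G$. This gives (A).

To prove (B), fix $z$, $D$ and $j$, and group the terms in (T) by segments. An occurrence of $D$ at a central position stays inside its segment, so we obtain $L$ independent random variables. They are bounded by $L^3$ in absolute value and, by Fact~\ref{flat}, have mean zero. By (H), the inequality in (T) fails with probability at most $2e^{-\sqrt L/2}$. There are at most $2\cdot2N^{L^{1/4}}\cdot L^{20}$ triples $(z,D,j)$, so \eqref{large} gives $\P\{B\in\G'\}\ge\frac12$. On the other hand, once the $L$ displacements are fixed, $B$ determines all the $L^3-L$ blocks drawn from $\G$. Thus $B$ takes no value with probability exceeding $(\#\G)^{-(L^3-L)}$, and (B) follows.

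To prove (C), write $x$ as a shift of a spaced concatenation of $\G'$, and consider the component blocks lying entirely within the positions $1,\dots,n$. There are at most $n/L^4$ of them, and each occupies positions $j+1,\dots,j+L^4$ with $0\le j<L^{20}$. By (T), their central positions contribute at most $nL^{-1/4}$ in absolute value to the sum in (C). Their other positions number at most $4n/L$. There remain the two ends of $[1,n]$ and the spacers between these blocks, that is, at most $2L^4+n/L^4\le3n/L$ positions. Every term of the sum has absolute value at most $1$, so the whole sum is bounded by $nL^{-1/4}+7n/L\le8nL^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $L_0\ge5$ so large that \eqref{large} holds for all $L\ge L_0$ and $4L_0^{-2}\log N<\eta$. Starting with $\G_0=\Lambda^{L_0}$, apply Lemma~\ref{step} repeatedly, setting
$$
L_{k+1}=L_k^4,\qquad \G_{k+1}=\G_k',\qquad \Sigma=\bigcap_{k\ge0}\Sigma(\G_k).
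$$
By (A) and compactness, $\Sigma$ is a subshift. Let $c_k(D)\in[0,1]$ be the numbers given by Fact~\ref{flat} for $\G_k$. For a fixed $D$, the estimate (C), with $L=L_k$ and $c=c_k$, holds on all of $\Sigma$ for all large $k$.

\smallskip
\emph{Entropy.} Put $h_k=\frac1{L_k}\log\#\G_k$, so that $h_k\le h_0=\log N$. By (B),
$$
h_{k+1}\ge(1-L_k^{-2})h_k-L_k^{-4}\log2\ge h_k-2L_k^{-2}\log N.
$$
Since $\sum_kL_k^{-2}\le2L_0^{-2}$, it follows from (N) and \eqref{ent} that
$$
h(\Sigma)\ge\inf_kh_k\ge\log N-4L_0^{-2}\log N>\log N-\eta.
$$

\smallskip
\emph{Uniform uncorrelation.} Fix $D$. Since $L_k^{20}=L_{k+1}^5$, every large $n$ lies in an interval $[L_k^5,L_k^{20}]$, and $k\to\infty$ as $n\to\infty$. Now (C) with $z=y$ gives
$$
\sup_{x\in\Sigma}\Bigl|\frac1n\sum_{i=1}^n\one_D(T^ix)\,y_i\Bigr|\le\Bigl|\frac1n\sum_{i=1}^ny_i\Bigr|+8L_k^{-1/4}\longrightarrow0.
$$

\smallskip
\emph{Strict ergodicity.} Let $\nu$ be any invariant probability measure on $\Sigma$. Integrating (C), with $z=(1,1,\dots)$ and $n=L_k^5$, we get
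\begin{equation}\label{meas}
|\nu([D])-c_k(D)|\le8L_k^{-1/4}\quad\text{for all large }k.
\end{equation}
Thus $\nu([D])=\lim_kc_k(D)$ for every $D$, and so $\nu$ is unique. Finally, take a minimal subshift $\Sigma'\subset\Sigma$. It carries an invariant probability measure, which can only be $\nu$. Hence $\Sigma'$ is strictly ergodic, and $h(\Sigma')=h(\Sigma)$ by (V). Being contained in $\Sigma$, it is uniformly uncorrelated to $y$.
\end{proof}

\begin{rem}
The average of $y$ was used only in the paragraph on uniform uncorrelation. For an arbitrary $y$ with $|y_n|\le1$, the construction still produces a strictly ergodic $\Sigma'$ of entropy larger than $\log N-\eta$. Combining (C) with \eqref{meas} and $n\le L_k^{20}$, we obtain, for every $D$ and all large $n$,
$$
\sup_{x\in\Sigma'}\Bigl|\frac1n\sum_{i=1}^n\bigl(\one_D(T^ix)-\nu([D])\bigr)y_i\Bigr|\le16\,n^{-1/80}.
$$
\end{rem}

\begin{thebibliography}{DS2}

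\bibitem[A]{A}
Seminar abstract announcing the results of \cite{DS1}, Institute of Mathematics of the Polish Academy of Sciences, \url{https://www.impan.pl/~feliksp/str/161017.html}.

\bibitem[C]{C}
R. V. Chacon, \emph{Weakly mixing transformations which are not strongly mixing}, Proc. Amer. Math. Soc. \textbf{22} (1969), 559--562.

\bibitem[DS1]{DS1}
T. Downarowicz and J. Serafin, \emph{Almost full entropy subshifts uncorrelated to the M\"obius function}, Int. Math. Res. Not. IMRN (2019), no.~11, 3459--3472; arXiv:1611.02084.

\bibitem[DS2]{DS2}
T. Downarowicz and J. Serafin, \emph{A strictly ergodic, positive entropy subshift uniformly uncorrelated to the M\"obius function}, Studia Math. \textbf{251} (2020), 195--206; arXiv:1902.04162.

\bibitem[G]{G}
C. Grillenberger, \emph{Constructions of strictly ergodic systems I. Given entropy}, Z. Wahrscheinlichkeitstheorie verw. Gebiete \textbf{25} (1973), 323--334.

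\bibitem[HK]{HK}
F. Hahn and Y. Katznelson, \emph{On the entropy of uniquely ergodic transformations}, Trans. Amer. Math. Soc. \textbf{126} (1967), 335--360.

\bibitem[Ho]{H}
W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem[O]{O}
D. S. Ornstein, \emph{On the root problem in ergodic theory}, Proc. Sixth Berkeley Symposium on Mathematical Statistics and Probability, Vol.~II, Univ. California Press, 1972, 347--356.

\bibitem[S]{S}
P. Sarnak, \emph{Three lectures on the M\"obius function, randomness and dynamics}, lecture notes, Institute for Advanced Study, Princeton, 2011.

\bibitem[W]{W}
P. Walters, \emph{An Introduction to Ergodic Theory}, Graduate Texts in Mathematics 79, Springer, 1982.

\end{thebibliography}

\end{document}
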